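\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{{\mathsf T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}

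\begin{document}

\title{On many-body Coulomb Hamiltonians in complex dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a Coulomb system depends on the dimension $D$ of space. For any number of particles, and with the coupling constants multiplied by $D-1$, we continue the Hamiltonian of rotation invariant states to a family of closed operators holomorphic in the half-plane $\Re D>0$. At $D=1$ this family describes {\em delta interactions}. The structure of its spectrum is determined for all complex $D$ in the half-plane. As an application we prove a prediction of Doren and Herschbach: the ground state energy of a two-electron atom is meromorphic at $D=1$, and it has there a {\em double pole} whose coefficient is given by the one-dimensional delta model.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the Schr\"odinger operator
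\begin{equation}\label{hd}
h_{d,q}:=-\Delta+\sum_{e\in\cI}q_e\frac{d-1}{|e\cdot x|},
\end{equation}
acting on functions of $n\geq2$ vectors $x_1,\dots,x_n\in\R^d$. Here $\cI$ is a finite set of pairwise non-parallel unit vectors spanning $\R^n$, we write $e\cdot x:=\sum_ie_ix_i$, and the $q_e$ are coupling constants. The Hamiltonian of any atom has this form, and so has that of any system of point charges after the removal of the center of mass. The factor $d-1$ is a normalization. For $d=1$ we read $\frac{d-1}{|y|}$ as $2\delta(y)$.

We restrict \eqref{hd} to $O(d)$-invariant functions. On such functions the dimension is just a coefficient in a differential expression, and it can be replaced by a complex number $D$. We ask whether the operator itself, together with its eigenvalues, can be continued in $D$.

The classical example is the two-electron atom
\begin{equation}\label{atom}
-\frac12\Delta_1-\frac12\Delta_2-\frac Z{|x_1|}-\frac Z{|x_2|}+\frac1{|x_1-x_2|}.
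\end{equation}
Following Herrick and Stillinger \cite{HS}, one can define its ground state energy $\cE_Z(D)$ for every real $D>1$ by a variational principle. For a single electron the corresponding energy is $-2Z^2(D-1)^{-2}$. By analyzing the cusps of the wave function, Doren and Herschbach \cite{DH1,DH2} predicted that the interacting atom has a singularity of the same kind,
\begin{equation}\label{laurent}
\cE_Z(D)=\frac{a_{-2}}{(D-1)^2}+\frac{a_{-1}}{D-1}+a_0+a_1(D-1)+\cdots,
\end{equation}
with $a_{-2}$ determined by a one-dimensional model with delta interactions. We prove that this is true, with a convergent series, for every $Z\geq1$. For helium and its positive isoelectronic ions we show in addition that $\cE_Z$ is holomorphic near the whole half-line $]1,\infty[$, see Corollary \ref{cor_atom}.

The difficulty is that the Hilbert space ceases to exist at the point of interest. An invariant function depends only on the Gram matrix $G=(x_i\cdot x_j)$, and in this variable the Lebesgue measure becomes a multiple of $(\det G)^{\frac{D-n-1}2}\dd G$. This density is locally integrable only for $\Re D>n-1$. For two electrons, $D=1$ lies on the boundary of this region. For five or more electrons even $D=3$ lies outside of its closure, and there is no positive measure for the nearby non-integer dimensions.

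We therefore give up the Hilbert space. A wave function is described by its averages against Gaussians, regarded as a function of their complex covariance matrix. Our operators $H_{D,q}$ act on bounded holomorphic functions of this matrix. The space and the kinetic energy are then independent of $D$. The Coulomb potential becomes an integral whose dependence on $D$ is explicit. This integral diverges for $\Re D\leq1$, but it can be continued once it is placed between two heat operators.

Our results are the following.
\begin{enumerate}
\item For every $n$, the operators $H_{D,q}$ form a holomorphic family for $\Re D>0$ and complex $q$ (Theorem \ref{thm_family}).
\item If $D$ is a positive integer or a real number larger than $n-1$, then $H_{D,q}$ has the same Green's function as the self-adjoint Hamiltonian. A growth condition makes the continuation unique (Theorem \ref{thm_green}).
\item Outside of countably many horizontal half-lines, the spectrum of $H_{D,q}$ consists of isolated eigenvalues of finite multiplicity (Theorem \ref{thm_spec}).
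\item For every $n$ and $d$, an eigenvalue of \eqref{hd} can be continued in $D$ by a convergent Puiseux series, unless it takes one of certain exceptional values determined by the subsystems (Corollary \ref{cor_puiseux}).
\item If $D>n-1$, or if $n=2$ and $D=1$, then a ground state energy below the threshold is holomorphic in the dimension (Theorem \ref{thm_ground}). For three particles this gives \eqref{laurent} for all masses and charges for which the one-dimensional model binds.
\end{enumerate}

Variable dimension is the basis of the method of {\em dimensional scaling} in atomic physics, see \cite{HAG}. The two polar terms of \eqref{laurent} are subtracted when the $1/D$ expansion is summed \cite{GLHM,BlC}, and the limit $D=1$ is one of the endpoints in interpolation formulas \cite{GKH}. The delta model was solved numerically in \cite{Ros}. In this literature \eqref{laurent} rests on formal arguments, on low orders of perturbation theory and on numerics, and we do not know of an earlier proof. The differential expression for $d\geq n$ is discussed in \cite{MTE}. The closest rigorous results concern a single particle. Holomorphic families of radial operators with parameter $m=\frac D2-1$ were constructed in \cite{BDG}, and with a Coulomb term in \cite{DR}. As in \cite{DR}, we realize complex dilations by means of complex coupling constants.

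Several ingredients of our proofs are classical. Defining integrals in dimension $D$ through Gaussians is the usual rule of dimensional regularization \cite{Et}, which is normally applied to one Feynman integral at a time. Theorem \ref{thm_spec} is an analogue of the HVZ and Balslev--Combes theorems, and its proof follows the method of connected diagrams of Weinberg and van Winter, see \cite[Sec.~XIII.5, XIII.10]{RS}. Compactness of two-sided multiplications, which we use for the subsystems, is a notion due to Vala \cite{Va}.

The paper is organized as follows. Section \ref{sec_gauss} contains the facts about Gaussians that we need, and the definition of the self-adjoint Hamiltonians in real dimension. In Section \ref{sec_main} we construct $H_{D,q}$, study its spectrum, and apply the results to atoms. We end with some questions that remain open.

\subsection{The two-electron atom}

Let us write \eqref{atom} in the form \eqref{hd}. We take $n=2$ and
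\begin{equation}\label{data}
\cI=\Big\{(1,0),\ (0,1),\ \tfrac1{\sqrt2}(1,-1)\Big\},\qquad q=\Big(-Z,\,-Z,\,\tfrac1{\sqrt2}\Big).
\end{equation}
After a dilation, \eqref{atom} becomes $2(D-1)^{-2}h_{D,q}$. Hence
\begin{equation}\label{scale}
\cE_Z(D)=\frac{2}{(D-1)^2}\inf\sigma(h_{D,q}),\qquad D>1.
\end{equation}
For $D=1$ we obtain the delta model
\begin{equation}\label{delta}
h_{1,q}=-\partial_1^2-\partial_2^2-2Z\delta(x_1)-2Z\delta(x_2)+2\delta(x_1-x_2).
\end{equation}
Thus \eqref{laurent} amounts to the holomorphy of $\inf\sigma(h_{D,q})$ at $D=1$.

\subsection{Notation}

For a symmetric matrix $C$ we write $C[\xi]:=\xi^\T C\xi$. The cone of real positive definite $n\times n$ matrices is denoted by $\cP$. The tube $\cT$ consists of the complex symmetric matrices with real part in $\cP$. Powers of $\det C$ on $\cT$ are defined by the branch of $\ln\det C$ which is real on $\cP$. We recall that
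\begin{equation}\label{det}
|\det C|\geq\det\Re C,\qquad|\Im\ln\det C|\leq\tfrac{n\pi}2,\qquad C\in\cT.
\end{equation}
A holomorphic function on $\cT$ is determined by its values on $\cP$.

The orthogonal projection onto a subspace $Y\subset\R^n$ is denoted by $P_Y$. The set of subspaces spanned by subsets of $\cI$, including $\{0\}$, is denoted by $\cY$; its elements label the subsystems. A superscript $Y$ is dropped when $Y=\R^n$. We write $\sigma(A)$ for the spectrum of $A$. The multiplicity of an isolated eigenvalue is the rank of its Riesz projection. The letter $c$ stands for various positive constants.

\section{Gaussians and real dimensions}\label{sec_gauss}

This section is preparatory. Apart from Lemma \ref{lem_phi}, its content is standard.

\subsection{Gaussians}

We call $D$ {\em admissible} if it is a positive integer or a real number larger than $n-1$. For admissible $D$ there is a positive measure $\mu_D$ on $\overline{\cP}$ such that
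\begin{equation}\label{mu}
\int\e^{-\frac14\tr(C^{-1}G)}\dd\mu_D(G)=\det(4\pi C)^{\frac D2},\qquad C\in\cT.
\end{equation}
For integer $D$ it is the image of the Lebesgue measure under $x\mapsto(x_i\cdot x_j)$. For $D>n-1$ it is a multiple of $(\det G)^{\frac{D-n-1}2}\dd G$ on $\cP$. By Gindikin's theorem there is no such measure for any other $D>0$, see \cite[Chap.~VII]{FK}.

We set $\cH_D:=L^2(\mu_D)$ and use the bilinear pairing $\langle\phi|\psi\rangle:=\int\phi\psi\dd\mu_D$. The {\em Gaussians}
\[
g_C(G):=\det(4\pi C)^{-\frac D2}\e^{-\frac14\tr(C^{-1}G)},\qquad C\in\cT,
\]
have integral $1$ and satisfy
\begin{equation}\label{k}
\langle g_C|g_{C'}\rangle=\det\big(4\pi(C+C')\big)^{-\frac D2}=:k_{C'}(C).
\end{equation}
Let $\cG$ be the span of the $g_C$ with $C\in\cP$. It is dense in $\cH_D$, because the Laplace transform is injective.

For $e\in\cI$ we put $r_e:=\sqrt{G[e]}$, which in integer dimension equals $|e\cdot x|$. We also put
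\[
\Phi_{e,s}(C):=C-\frac{Cee^\T C}{s+C[e]}.
\]
For $s>0$ this is the inverse of $C^{-1}+s^{-1}ee^\T$. Therefore
\begin{equation}\label{mult}
\e^{-r_e^2/4s}g_C=s^{\frac D2}\big(s+C[e]\big)^{-\frac D2}g_{\Phi_{e,s}(C)}.
\end{equation}

The second part of the next lemma allows $s$ to cross $0$. This is what will make the continuation through $D=1$ possible.

\begin{lemma}\label{lem_phi}
Let $C\in\cT$.
\begin{enumerate}
\item[(i)] If $\Re s>0$, then $\Phi_{e,s}(C)\in\cT$.
\item[(ii)] Let $e\in Y$, let $t,t'>0$ and $\rho:=\big(\frac1t+\frac1{t'}\big)^{-1}$. If $\Re s>-\rho$, then
\[
\Phi_{e,s}(C+tP_Y)+t'P_Y\in\cT.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be symmetric with $s+B[e]\neq0$, and let $\xi\in\C^n\setminus\{0\}$. Set
\[
\zeta:=\frac{e^\T B\xi}{s+B[e]},\qquad\eta:=\xi-\zeta e.
\]
Then $\Phi_{e,s}(B)\xi=B\eta$ and $e^\T B\eta=s\zeta$, so that
\[
\xi^*\Phi_{e,s}(B)\xi=\eta^*B\eta+s|\zeta|^2.
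\]
Since $(\eta,\zeta)\neq0$, the choice $B=C$ gives (i).

For (ii) take $B=C+tP_Y$, and note that $\Re(s+B[e])>t-\rho>0$. From $P_Y\xi-P_Y\eta=\zeta e$ and the Cauchy--Schwarz inequality we get $t|P_Y\eta|^2+t'|P_Y\xi|^2\geq\rho|\zeta|^2$. Hence
\[
\Re\,\xi^*\big(\Phi_{e,s}(B)+t'P_Y\big)\xi\geq\eta^*(\Re C)\eta+(\rho+\Re s)|\zeta|^2>0.\qedhere
\]
\end{proof}

\subsection{Self-adjoint Hamiltonians}\label{sec_sa}

Let $D$ be admissible and let $q$ be real. The partial Laplacian $\Delta_Y=\sum_{i,j}(P_Y)_{ij}\nabla_i\cdot\nabla_j$ acts on functions of $G$ as a differential expression which is affine in the dimension. For every $D$ it satisfies $\Delta_Yg_C=\partial_tg_{C+tP_Y}|_{t=0}$. By \eqref{k} it is symmetric on $\cG$. Since $\int\Delta_Y(\psi^2)\dd\mu_D=0$, for real $\psi\in\cG$ we have
\[
-\langle\psi|\Delta_Y\psi\rangle=\int|\nabla_Y\psi|^2\dd\mu_D,\qquad|\nabla_Y\psi|^2:=4\tr(P_Y\psi'G\psi'),
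\]
where $\psi'$ is the gradient with respect to $G$. We denote by $\tau^Y$ the Friedrichs extension of $-\Delta_Y$ from $\cG$. Then
\begin{equation}\label{heat}
\e^{-t\tau^Y}g_C=g_{C+tP_Y}.
\end{equation}

Put $v_D(r):=\frac{D-1}r$ for $D>1$, and let $v_1(r_e)$ stand for $2\delta(e\cdot x)$. For $e\in Y$ we have $\Delta_Yr_e=v_D(r_e)$ and $|\nabla_Yr_e|=1$. An integration by parts gives, for real $\psi$,
\begin{equation}\label{uncert}
\int v_D(r_e)\psi^2\dd\mu_D=-2\int\psi\,\nabla_Yr_e\cdot\nabla_Y\psi\dd\mu_D\leq2\|\psi\|\,\|\nabla_Y\psi\|.
\end{equation}
(For non-integer $D$ it is reduced to the case of Gaussians by the formula $r=\pi^{-\frac12}\int_0^\infty(1-\e^{-r^2/4s})s^{-\frac12}\dd s$.) Thus the potentials are infinitesimally form bounded, and we can define the form sums
\[
h^Y_{D,q}:=\tau^Y+\sum_{e\in\cI\cap Y}q_ev_D(r_e),\qquad Y\in\cY.
\]
For integer $D$ and $Y=\R^n$ this is the restriction of \eqref{hd} to invariant functions. For $n=2$, in terms of the two radii and the angle, $\mu_D$ is proportional to $(r_1r_2)^{D-1}(\sin\theta)^{D-2}\dd r_1\dd r_2\dd\theta$. This is the setting of \cite{HS}, and it gives the precise meaning of \eqref{scale}.

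We define the {\em threshold}
\[
\Sigma_{D,q}:=\min\big\{\inf\sigma(h^Y_{D,q})\mid Y\in\cY,\ Y\neq\R^n\big\}\leq0.
\]
For $n=2$ the bound \eqref{uncert} gives
\begin{equation}\label{thr}
\Sigma_{D,q}\geq-\max_{e\in\cI}\big(\min\{q_e,0\}\big)^2,
\end{equation}
with equality for $D=1$.

If $\inf\sigma(h_{D,q})$ is an eigenvalue, then it is simple and has a positive eigenfunction. This is well known for integer $D$. For $D>n-1$ the usual proof applies: the modulus of a real ground state is a ground state, and it solves an elliptic equation on the connected set $\cP$, so it has no zeros there.

\subsection{Regularized potentials}

Since $\frac1r=\frac1{2\sqrt\pi}\int_0^\infty\e^{-r^2/4s}s^{-\frac32}\dd s$, we approximate $v_D$ by the bounded functions
\begin{equation}\label{veps}
v_D^\eps(r):=\frac{\e^{-r^2/4\eps}}{\sqrt{\pi\eps}}+\frac{D-1}{2\sqrt\pi}\int_\eps^\infty\e^{-r^2/4s}s^{-\frac32}\dd s,\qquad\eps>0.
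\end{equation}
For $D>1$ we have $0\leq v^\eps_D(r)\leq c/r$ and $v_D^\eps(r)\to v_D(r)$ for $r>0$. For $D=1$, \eqref{veps} is twice an approximate delta function. In both cases $(\tau^Y+1)^{-\frac12}v_D^\eps(r_e)(\tau^Y+1)^{-\frac12}$ converges strongly to the same expression with $v_D$. The form bounds are uniform in $\eps$. Therefore the operators $h^{Y,\eps}_{D,q}$, in which $v_D$ is replaced by $v_D^\eps$, are uniformly bounded from below and converge to $h^Y_{D,q}$ in the strong resolvent sense.

\section{The Coulomb Hamiltonian in complex dimension}\label{sec_main}

From now on $\Re D>0$ and $q\in\C^{\cI}$, unless we say otherwise.

\subsection{Preliminaries}

Let $\cX$ be the Banach space of bounded holomorphic functions on $\cT$ with the supremum norm. One should think of $u\in\cX$ as the function $C\mapsto\langle g_C|\psi\rangle$ associated with a wave function $\psi$. By \eqref{det}, $k_{C'}\in\cX$ for $C'\in\cP$. We will use without comment that a locally bounded family of operators $F(\lambda)$ on $\cX$ is holomorphic in norm as soon as all the functions $\lambda\mapsto(F(\lambda)u)(C)$ are holomorphic.

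In view of \eqref{heat}, for a subspace $Y$ we define
\[
(S_t^Yu)(C):=u(C+tP_Y),\qquad\Re t>0.
\]
This is a holomorphic semigroup of contractions. Let $T^Y$ be minus the derivative in the direction $P_Y$, on its maximal domain. (We never need domains to be dense.) When $Y$ is fixed we write simply $S_t$ and $T$. We have $(T-z)^{-1}=\int_0^\infty\e^{tz}S_t\dd t$ for $\Re z<0$. Rotating the ray of integration, and using Cauchy's estimate, we get
\[
\sigma(T)\subset[0,\infty[,\qquad\|(T-z)^{-1}\|\leq\operatorname{dist}\big(z,[0,\infty[\big)^{-1},\qquad\|TS_t\|\leq t^{-1}\quad(t>0).
\]
For $\alpha>0$ and $z\notin[0,\infty[$ we set
\[
J^\alpha:=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\e^{-t}S_t\dd t,\qquad M(z):=1+(z+1)(T-z)^{-1}.
\]
These operators commute, $J^\alpha J^{\alpha'}=J^{\alpha+\alpha'}$, and $J^1=(T+1)^{-1}$. In particular $J^\alpha$ is injective. Moreover,
\[
M(z)J^1=(T-z)^{-1},\qquad M(z)^{-1}=1-(z+1)J^1.
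\]
On the set $\Lambda:=\{z\mid|z|\geq1,\ |\arg z|\geq\frac\pi4\}$ we have $\|M(z)\|\leq c$ and $\|M(z)S_t\|\leq c\min\{1,(1+t^{-1})|z|^{-1}\}$. Consequently
\begin{equation}\label{MJ}
\|M(z)J^\alpha\|\leq c|z|^{-\alpha},\qquad z\in\Lambda,\quad0<\alpha<1.
\end{equation}

\subsection{The holomorphic family}

Guided by \eqref{mult}, for $\Re s>0$ we define
\[
(Q_{e,s}u)(C):=\big(s+C[e]\big)^{-\frac D2}u\big(\Phi_{e,s}(C)\big).
\]
By Lemma \ref{lem_phi}(i) this is a bounded operator on $\cX$, of norm at most $c(\Re s)^{-\Re D/2}$. The counterpart of \eqref{veps} is the bounded operator
\begin{align}
V_e^\eps&:=\frac{\eps^{\frac{D-1}2}}{\sqrt\pi}Q_{e,\eps}+\frac{D-1}{2\sqrt\pi}\int_\eps^\infty s^{\frac{D-3}2}Q_{e,s}\dd s\label{V1}\\
&\phantom{:}=-\frac1{\sqrt\pi}\int_\eps^\infty s^{\frac{D-1}2}\,\partial_sQ_{e,s}\dd s.\label{V2}
\end{align}
For $\Re D<1$ both terms of \eqref{V1} diverge as $\eps\to0$, and the first one acts as a counterterm. For $Y\in\cY$ we set
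\[
H^{Y,\eps}_{D,q}:=T^Y+\sum_{e\in\cI\cap Y}q_eV_e^\eps.
\]

\begin{theorem}\label{thm_family}
As $\eps\searrow0$, the operators $H^{Y,\eps}_{D,q}$ converge in the norm resolvent sense to a closed operator $H^Y_{D,q}$. For all sufficiently large $z\in\Lambda$ its resolvent
\[
R^Y_{D,q}(z):=(H^Y_{D,q}-z)^{-1}
\]
exists, has norm at most $c|z|^{-1}$, and is holomorphic in $(D,q)$. All this holds locally uniformly on $\{\Re D>0\}\times\C^\cI$. In particular, $(D,q)\mapsto H^Y_{D,q}$ is a holomorphic family of closed operators on this set.
\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{lem_est}
Let $e\in Y$ and $0<\kappa<\min\{1,\Re D\}$. Then for $t,t'>0$, locally uniformly in $D$,
\[
\int_0^\infty\big\|s^{\frac{D-1}2}S_t(\partial_sQ_{e,s})S_{t'}\big\|\dd s\leq c\Big(t^{-\frac12}+t^{-\frac\kappa2}\,t'^{\,\frac{\kappa-1}2}\Big).
\]
\end{lemma}

\begin{proof}
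We have
\begin{equation}\label{SQS}
(S_tQ_{e,s}S_{t'}u)(C)=\big(s+t+C[e]\big)^{-\frac D2}u\big(\Phi_{e,s}(C+tP_Y)+t'P_Y\big).
\end{equation}
By Lemma \ref{lem_phi}(ii) this operator extends holomorphically to $\Re s>-\rho$, with norm at most $c(\Re s+t)^{-\Re D/2}$. Let $s>0$. On the disc with center $s$ and radius $\frac12(s+\rho)$ every point $s'$ satisfies $\Re s'+t\geq\frac12(s+t)$, because $\rho\leq t$. By Cauchy's estimate the integrand is at most
\[
c\,s^{-\frac12}\Big(\frac s{s+t}\Big)^{\frac{\Re D}2}\frac1{s+\rho}\leq c\,t^{-\frac\kappa2}\frac{s^{\frac{\kappa-1}2}}{s+\rho}.
\]
The integral of the right-hand side is $c\,t^{-\frac\kappa2}\rho^{\frac{\kappa-1}2}$. Finally, $\rho^{\frac{\kappa-1}2}\leq t^{\frac{\kappa-1}2}+t'^{\,\frac{\kappa-1}2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_family}]
Fix $\kappa$ as in the lemma and set $a:=\frac12+\frac\kappa4$, $b:=\frac12-\frac\kappa4$. Since $a-\frac\kappa8>\frac12$ and $b>\frac{1-\kappa}2$, the bound of Lemma \ref{lem_est} is integrable against $t^{a-\frac\kappa8-1}t'^{\,b-1}\e^{-t-t'}$. By \eqref{V2}, the operators $J^{a-\frac\kappa8}V_e^\eps J^b$ are thus bounded uniformly in $\eps$ and converge in norm, locally uniformly in $D$. Hence
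\[
W_e:=\lim_{\eps\searrow0}J^aV^\eps_eJ^b
\]
exists and is holomorphic in $D$. Put
\[
K_e(z):=q_eM(z)W_e,\qquad K(z):=\sum_{e\in\cI\cap Y}K_e(z),
\]
and let $K^\eps(z)$ be the same expression before the limit. By \eqref{MJ}, all these operators are $O(|z|^{-\kappa/8})$ on $\Lambda$, uniformly in $\eps$.

We have $(T-z)^{-1}=J^bM(z)J^a$. The identity $(1+AB)^{-1}A=A(1+BA)^{-1}$ with $A=J^b$ shows that, for large $z\in\Lambda$,
\[
(H^{Y,\eps}_{D,q}-z)^{-1}=J^b\big(1+K^\eps(z)\big)^{-1}M(z)J^a.
\]
This converges in norm to
\begin{equation}\label{res}
R(z):=J^b\big(1+K(z)\big)^{-1}M(z)J^a.
\end{equation}
The limit satisfies the resolvent identity and is injective, so it is the resolvent of a closed operator. Holomorphy in $(D,q)$ is visible from \eqref{res}. Finally,
\[
R(z)=(T-z)^{-1}-J^bM(z)\Big(\sum_eq_eW_e\Big)\big(1+K(z)\big)^{-1}M(z)J^a,
\]
which is $O(|z|^{-1})$ by \eqref{MJ}. The same bound holds uniformly for $\eps>0$.
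\end{proof}

We keep the notation of this proof, and record two consequences. The first is that, for $z\notin[0,\infty[$,
\begin{equation}\label{equiv}
z\notin\sigma(H^Y_{D,q})\quad\Longleftrightarrow\quad1+K(z)\text{ is invertible},
\end{equation}
and then \eqref{res} holds. Indeed, $A(z):=M(z)^{-1}(1+K(z))$ satisfies $A(z)=A(z_0)-(z-z_0)J^aJ^b$. Take $z_0$ large and negative. Then $1-(z-z_0)A(z_0)^{-1}J^aJ^b$ is invertible if and only if $1-(z-z_0)J^bA(z_0)^{-1}J^a=1-(z-z_0)R(z_0)$ is.

The second is that the usual contour integral of the resolvent defines a semigroup $\e^{-tH^Y_{D,q}}$, $t>0$, whose Laplace transform is the resolvent. It is the norm limit of the semigroups $\e^{-tH^{Y,\eps}_{D,q}}$. The latter are given by their Dyson series, as one sees by comparing Laplace transforms.

\subsection{Green's functions and uniqueness}

We now check that $H_{D,q}$ continues the physical Hamiltonians. In the statement about uniqueness we undo the normalization by $D-1$.

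\begin{theorem}\label{thm_green}
Let $C,C'\in\cP$ and let $q$ be real.
\begin{enumerate}
\item[(i)] If $D$ is admissible, then for $\Re z$ sufficiently negative
\begin{equation}\label{green}
\big(R^Y_{D,q}(z)k_{C'}\big)(C)=\big\langle g_C\big|(h^Y_{D,q}-z)^{-1}g_{C'}\big\rangle.
\end{equation}
The analogous identity holds for the semigroups.
\item[(ii)] For $t>0$, the function
\[
f(D):=\big(\exp(-tH_{D,q/(D-1)})k_{C'}\big)(C)
\]
is the only holomorphic function on $\Re D>2$ which is bounded by $\e^{c\Re D}$ for some $c$ and equals $\langle g_C|\exp(-th_{d,q/(d-1)})g_{C'}\rangle$ at $D=d=3,4,\dots$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in\cX$ and $\psi\in\cH_D$, write $u\sim\psi$ if $u(C)=\langle g_C|\psi\rangle$ for all $C\in\cP$. This is a closed linear relation, and $k_{C'}\sim g_{C'}$. By \eqref{heat} and \eqref{mult}, $u\sim\psi$ implies
\[
S_tu\sim\e^{-t\tau^Y}\psi,\qquad V_e^\eps u\sim v_D^\eps(r_e)\psi.
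\]
The Neumann series gives \eqref{green} for the regularized operators and very negative $\Re z$. By analyticity this identity holds on a half-plane independent of $\eps$, and we can let $\eps\to0$. The statement about semigroups follows from the injectivity of the Laplace transform. This proves (i).

For (ii) put $|u|:=\sup_\cP|u(C)|$, and let $\Re D\geq2$. Then
\[
\big|s^{\frac D2}S_tQ_{e,s}u\big|\leq\frac s{s+t}|u|.
\]
By \eqref{V1} we get $|S_tV_e^\eps u|\leq c|D-1|t^{-\frac12}|u|$ with an absolute constant $c$. The Dyson series now yields
\[
|f(D)|\leq\det(4\pi C')^{-\frac{\Re D}2}\sum_{j=0}^\infty\frac{\big(c\sqrt{\pi t}\sum_e|q_e|\big)^j}{\Gamma(1+\frac j2)}.
\]
Uniqueness holds because a bounded holomorphic function on a half-plane which vanishes at all large integers is zero.
\end{proof}

\subsection{Connected diagrams}\label{sec_diag}

Fix $Y\in\cY$, $Y\neq\{0\}$. A {\em diagram} is an operator
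\begin{equation}\label{diag}
S_{t_0}Q_{e_1,s_1}S_{t_1}\cdots Q_{e_l,s_l}S_{t_l},\qquad l\geq0,\quad t_j,s_j>0,\quad e_j\in\cI\cap Y.
\end{equation}
It is {\em connected} if $e_1,\dots,e_l$ span $Y$. Let $\fA^Y$ be the norm closed span of $1$ and of all diagrams. It is a Banach algebra. The closed span $\fJ^Y$ of the connected diagrams is an ideal of $\fA^Y$.

We will compute products of diagrams in dimension one. Consider operators of the form
\[
Fu=w^{-\frac D2}\,u\circ\Psi,
\]
where $w:\cT\to\C\setminus\{0\}$ and $\Psi:\cT\to\cT$ are holomorphic, $w>0$ on $\cP$, and $\Psi(\cP)\subset\cP$. In dimension one, $g_C$ is the function on $\R^n$ with Fourier transform $\e^{-C[p]}$. We say that an operator $f$ on $L^2(\R^n)$ {\em represents} $F$ if
\[
fg_C=w(C)^{-\frac12}g_{\Psi(C)},\qquad C\in\cP.
\]
Then $f$ determines $w$ and $\Psi$, and hence it determines $F$ for every $D$. If $f,f'$ represent $F,F'$, then $f'f$ represents $FF'$, and $cf$ represents $c^DF$. The operator $S_t$ is represented by $\e^{t\Delta_Y}$, and $Q_{e,s}$ by the multiplication by $s^{-\frac12}\e^{-(e\cdot x)^2/4s}$.

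Let $L=\left(\begin{smallmatrix}L_1&L_2\\L_2^\T&L_3\end{smallmatrix}\right)$ be a complex symmetric matrix on $Y\oplus Y$ with $\Re L>0$. For $C\in\cT$ the quadratic form
\[
C[p+p^\perp]+L[(-p,p')],\qquad p,p'\in Y,\quad p^\perp\in Y^\perp,
\]
has a positive definite real part. Its Schur complement with respect to $p$ is a quadratic form in $p'+p^\perp$, and defines a matrix $\Psi_L(C)\in\cT$. We set
\[
\big(\Pi(L)u\big)(C):=\det(C_Y+L_1)^{-\frac D2}u\big(\Psi_L(C)\big),
\]
where $C_Y$ is the compression of $C$ to $Y$. By \eqref{det}, $\Pi(L)$ is a bounded operator, holomorphic in $L$. For $Y=\R^n$ we have
\begin{equation}\label{full}
\big(\Pi(L)u\big)(C)=\det(C+L_1)^{-\frac D2}u\big(L_3-L_2^\T(C+L_1)^{-1}L_2\big).
\end{equation}
For real $L$, let $g_L(y,y')$ be the function on $Y\oplus Y$ with Fourier transform $\e^{-L[(p,p')]}$. A Gaussian integration over $p$ shows that $\Pi(L)$ is represented by
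\[
(f\psi)(y'+x^\perp)=(4\pi)^{\frac{\dim Y}2}\int_Y\psi(y+x^\perp)\,g_L(y,y')\dd y.
\]

\begin{lemma}\label{lem_compact}
\begin{enumerate}
\item[(i)] If $F,F'\in\fJ^Y$, then $B\mapsto FBF'$ is a compact operator on $\fA^Y$.
\item[(ii)] If $Y=\R^n$, then the elements of $\fJ^Y$ are compact operators on $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat connected diagrams. The operator representing \eqref{diag} acts in the variables of $Y$. Its kernel at $(y_0,y_{l+1})$ is proportional to
\begin{equation}\label{chain}
\int\exp\Big(-\sum_{j=0}^l\frac{|y_{j+1}-y_j|^2}{4t_j}-\sum_{j=1}^l\frac{(e_j\cdot y_j)^2}{4s_j}\Big)\dd y_1\cdots\dd y_l.
\end{equation}
If the $e_j$ span $Y$, the exponent is negative definite in $(y_0,\dots,y_{l+1})$. Therefore a connected diagram is a multiple of $\Pi(L)$ for some real $L>0$.

Let $L(\lambda)$ be obtained from $L$ by multiplying $L_2$ and $L_2^\T$ by $\lambda$. We have $L(\pm1)>0$ and $\Re L(\lambda)=L(\Re\lambda)$. So $\Pi(L(\lambda))$ is holomorphic in a neighborhood of the closed unit disc, and
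\begin{equation}\label{taylor}
\Pi\big(L(\lambda)\big)=\sum_{j=0}^\infty\lambda^j\Pi_j(L),\qquad\sum_{j=0}^\infty\|\Pi_j(L)\|<\infty.
\end{equation}
If $Y=\R^n$, then by \eqref{full} the function $\Pi_j(L)u$ depends only on finitely many derivatives of $u$ at $L_3$. Thus $\Pi_j(L)$ has finite rank, which proves (ii).

For (i), let $L,L'>0$ be real, let $B$ be a diagram or $1$, and let $\lambda,\lambda'\in[-1,1]$. The Fourier transform of $g_{L(\lambda)}(y,y')$ in $y$ is $\e^{-L_1[p]}$ times a Gaussian function of $(\lambda p,y')$. The same is true for the second variable of $g_{L'(\lambda')}$, with the factor $\e^{-L_3'[p']}$. Hence the kernel representing $\Pi(L(\lambda))B\,\Pi(L'(\lambda'))$ has the Fourier transform
\[
c\exp\big(-L_1[p]-L_3'[p']-N[(\lambda p,\lambda'p')]\big),
\]
where $c$ and the real quadratic form $N$ depend on $B$, but not on $\lambda,\lambda'$. In other words,
\[
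\Pi\big(L(\lambda)\big)B\,\Pi\big(L'(\lambda')\big)=c_B\,\Pi\big(L_1\oplus L_3'+N_{\lambda,\lambda'}\big),
\]
where $c_B$ is a number and $N_{\lambda,\lambda'}$ is a homogeneous quadratic polynomial in $(\lambda,\lambda')$.

Compare the Taylor coefficients at $\lambda=\lambda'=0$. We see that $\Pi_j(L)B\,\Pi_{j'}(L')$ lies in the span of the derivatives of $\Pi$ of order at most $j+j'$ at the point $L_1\oplus L_3'$. This finite dimensional space does not depend on $B$. So the map $B\mapsto\Pi_j(L)B\,\Pi_{j'}(L')$ has finite rank on $\fA^Y$, and (i) follows from \eqref{taylor}.
\end{proof}

\subsection{The spectrum}

For $Y\in\cY$, $Y\neq\{0\}$, we introduce the set
\[
\Xi^Y_{D,q}:=\bigcup_{Y'\in\cY,\ Y'\subsetneq Y}\Big(\sigma\big(H^{Y'}_{D,q}\big)+[0,\infty[\Big).
\]
Since $H^{\{0\}}_{D,q}=0$, it contains $[0,\infty[$. By Theorem \ref{thm_family} it is closed and its real part is bounded from below. Its complement is invariant under translations to the left, and is therefore connected.

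\begin{theorem}\label{thm_spec}
The set $\Xi^Y_{D,q}$ is a countable union of horizontal half-lines, and $R^Y_{D,q}(z)$ is meromorphic on its complement. For $Y=\R^n$ the poles are eigenvalues of finite multiplicity.
\end{theorem}

\begin{proof}
We omit the indices $D,q$. For $Y'\in\cY$ with $Y'\subset Y$ set $K_{Y'}:=\sum_{e\in\cI\cap Y'}K_e$, where $K_e$ is built from $T^Y$.

Let us first show that $1+K_{Y'}(z)$ is invertible if $Y'\neq Y$ and $z\notin\Xi^Y$. Let $H'$ be the operator $H^Y$ with $q_e$ replaced by $0$ for $e\notin Y'$. By \eqref{equiv} it is enough to prove that
\begin{equation}\label{sum}
\sigma(H')\subset\sigma(H^{Y'})+[0,\infty[.
\end{equation}
Let $Y''$ be the orthogonal complement of $Y'$ in $Y$. We have $S_t^Y=S_t^{Y'}S_t^{Y''}$, and $S_t^{Y''}$ commutes with $Q_{e,s}$ for $e\in Y'$. The Dyson series and the limit $\eps\to0$ give $\e^{-tH'}=\e^{-tH^{Y'}}S_t^{Y''}$. So for large negative $z_0$,
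\[
(H'-z_0)^{-1}=\int_0^\infty\e^{tz_0}\e^{-tH^{Y'}}S_t^{Y''}\dd t.
\]
Take a maximal commutative algebra of bounded operators containing the resolvents of $H^{Y'}$ and $T^{Y''}$, and let $\chi$ be a character of it. Either $\chi$ annihilates the resolvent of $H^{Y'}$, or it maps it to $(\nu-z)^{-1}$ with $\nu\in\sigma(H^{Y'})$. Accordingly, $\chi(\e^{-tH^{Y'}})$ is $0$ or $\e^{-t\nu}$. In the same way $\chi(S_t^{Y''})$ is $0$ or $\e^{-t\nu'}$ with $\nu'\geq0$. Hence every non-zero point of the spectrum of $(H'-z_0)^{-1}$ has the form $(\nu+\nu'-z_0)^{-1}$. This proves \eqref{sum}.

We can now define holomorphic functions $U_{Y'}$ on $\C\setminus\Xi^Y$, for $Y'\subsetneq Y$, by the recursion
\[
(1+K_{Y'})^{-1}=\sum_{Y_1\in\cY,\ Y_1\subset Y'}U_{Y_1}.
\]
Let $U$ be their sum. For large negative $z$ we expand in Neumann series. Then $U_{Y'}$ is the sum of the products $(-1)^lK_{e_1}\cdots K_{e_l}$ for which $e_1,\dots,e_l$ span exactly $Y'$. Therefore
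\begin{equation}\label{conn}
(1+K)^{-1}-U=\sum_{l}\ \sum_{e_1,\dots,e_l\text{ span }Y}(-1)^lK_{e_1}\cdots K_{e_l}\in\fJ^Y.
\end{equation}
It follows that $F:=(1+K)U-1$ belongs to $\fJ^Y$ for large negative $z$, and tends to $0$ as $z\to-\infty$. Since $\fJ^Y$ is a closed subspace, analytic continuation gives $F(z)\in\fJ^Y$ on all of $\C\setminus\Xi^Y$.

By Lemma \ref{lem_compact}(i) and the analytic Fredholm theorem on the Banach space $\fA^Y$, the equation $B-F(z)BF(z)=1$ has a meromorphic solution $B(z)$. For large negative $z$ it equals $(1-F^2)^{-1}$. Thus $U(1-F)B$ is a meromorphic continuation of $U(1+F)^{-1}=(1+K)^{-1}$. By analyticity it is a two-sided inverse of $1+K$ away from its poles. In view of \eqref{equiv}, the resolvent is meromorphic on $\C\setminus\Xi^Y$.

In particular $\sigma(H^Y)\setminus\Xi^Y$ is countable, and the statement about half-lines follows by induction on $\dim Y$. For $Y=\R^n$ the operator $F(z)$ is compact, so the principal parts of $(1+F)^{-1}$ have finite rank. The same is then true for the resolvent.
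\end{proof}

We recall from \cite[Sec.~VII.1]{Ka} what this implies for the dependence on $D$. An isolated eigenvalue of finite multiplicity of a holomorphic family splits into eigenvalues given by convergent Puiseux series. If it is simple, then it stays simple, and it is holomorphic together with its Riesz projection.

\subsection{Eigenvalues in integer dimensions}

If $d$ is an integer not larger than $n-1$, then $\cX$ contains functions which are not related to any wave function. They resemble the evanescent states of field theories in non-integer dimension \cite{HRR}. We cannot exclude that they produce half-lines which cover a physical eigenvalue. A complex dilation removes most of this problem.

Fix $\lambda=\e^{\ii\theta}$ with $0<\theta<\frac\pi4$. We regard $\lambda^{-2}H_{D,\lambda q}$ as the dilated version of $H_{D,q}$. We call $E\in\R$ {\em exceptional} for $(d,q)$ if $\lambda^2E\in\Xi_{d,\lambda q}$. The exceptional values depend only on the proper subsystems. They form a countable set, since the line $\lambda^2\R$ is not horizontal.

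\begin{corollary}\label{cor_puiseux}
Let $d\geq1$ be an integer and let $q$ be real.
\begin{enumerate}
\item[(i)] Every non-exceptional eigenvalue $E$ of $h_{d,q}$, embedded or not, is an isolated eigenvalue of finite multiplicity of $\lambda^{-2}H_{d,\lambda q}$. Hence it is the value at $D=d$ of eigenvalues of $\lambda^{-2}H_{D,\lambda q}$ given by convergent Puiseux series in $D-d$.
\item[(ii)] For almost every $q$ such that $\inf\sigma(h_{d,q})$ is an isolated eigenvalue, this eigenvalue is not exceptional.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\lambda>0$, \eqref{green} and a change of variables give
\begin{equation}\label{dil}
\big(R_{d,\lambda q}(z)k_{C'}\big)(C)=\lambda^{nd}\big\langle g_{\lambda^2C}\big|(\lambda^2h_{d,q}-z)^{-1}g_{\lambda^2C'}\big\rangle.
\end{equation}
For $\Re z$ sufficiently negative, both sides are holomorphic in $\lambda$ near the arc from $1$ to $\e^{\ii\theta}$. So \eqref{dil} holds for $\lambda=\e^{\ii\theta}$. We continue it along the half-line $z=\lambda^2E-s$, $s>0$, which meets neither $\Xi_{d,\lambda q}$ nor $\lambda^2\R$.

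As $s\searrow0$, the operator $s(\lambda^2h_{d,q}-z)^{-1}$ tends strongly to the eigenprojection of $E$. The functions $g_{\lambda^2C}$ with $C\in\cP$ are total in $\cH_d$, because $C\mapsto g_C$ is holomorphic on $\cT$. Thus the left-hand side of \eqref{dil} is unbounded near $\lambda^2E$ for some $C,C'$, and (i) follows from Theorem \ref{thm_spec}.

To prove (ii), put $E(q):=\inf\sigma(h_{d,q})$, fix $Y\neq\R^n$ in $\cY$ and choose $e\in\cI\setminus Y$. The set of $q$ with $\lambda^2E(q)\in\sigma(H^Y_{d,\lambda q})+[0,\infty[$ is closed, by the upper semicontinuity of the spectrum. If only $q_e$ varies, then $H^Y_{d,\lambda q}$ does not change, and this condition allows countably many values of $E(q)$. On the other hand, $E(q)$ is strictly increasing in $q_e$ wherever there is a ground state, since this state is positive. We conclude by Fubini's theorem.
\end{proof}

\subsection{Comparison of the discrete spectra}

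To exclude branch points we must know that the passage from $\cH_D$ to $\cX$ does not increase multiplicities. We prove this under the assumption
\begin{equation}\label{hyp}
D>n-1,\qquad\text{or}\qquad n=2\ \text{ and }\ D=1.
\end{equation}
For three particles it covers all real $D\geq1$.

\begin{theorem}\label{thm_comp}
Assume \eqref{hyp} and let $q$ be real. Then $\Xi_{D,q}\subset[\Sigma_{D,q},\infty[$. Outside of $[\Sigma_{D,q},\infty[$ the operators $H_{D,q}$ and $h_{D,q}$ have the same spectrum, with the same multiplicities.
\end{theorem}

Let $\cX_0$ be the norm closed span of the functions $k_{C'}$, $C'\in\cP$. We need one lemma for each of the two cases in \eqref{hyp}.

\begin{lemma}\label{lem_dense}
Let $D>n-1$. If $B\in\fA^Y$ maps $\cX_0$ into a finite dimensional subspace, then it maps $\cX$ into the same subspace.
\end{lemma}

\begin{proof}
Diagrams preserve the pointwise convergence of bounded sequences, and hence so does $B$. It is therefore enough to show that every $u\in\cX$ is the pointwise limit of a bounded sequence in $\cX_0$.

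By \eqref{mu}, $k_{C'}$ is a multiple of the Laplace transform of $\e^{-\frac14\tr(C'G)}\dd\mu_D(G)$. These exponentials are total in $L^1(\mu_D)$, and $\mu_D$ is equivalent to the Lebesgue measure on $\cP$. So $\cX_0$ contains the Laplace transform of every integrable function on $\cP$.

For $0<\eps<1$ and a fixed large integer $l$ put
\[
u_\eps(C):=\det(1+\eps C)^{-l}u(C+\eps).
\]
The function $u_\eps(\cdot-\eps)$ is holomorphic on $\cT$ and bounded by $c_\eps(1+\|\Im C\|)^{-l}$. Thus it belongs to the Hardy space $H^2(\cT)$. By the Paley--Wiener theorem for tubes \cite[Chap.~III, Thm.~3.1]{SW}, it is the Laplace transform of some $\phi\in L^2(\cP)$. Then $u_\eps$ is the Laplace transform of the integrable function $\e^{-\eps\tr G}\phi$, so that $u_\eps\in\cX_0$. Finally, $\|u_\eps\|\leq\|u\|$ and $u_\eps\to u$ pointwise.
\end{proof}

For $n=2$ and $D=1$ this argument fails, because $\mu_1$ is carried by the boundary of the cone. We use instead the explicit form of the delta interaction.

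\begin{lemma}\label{lem_one}
Let $n=2$, $D=1$, and let $q$ be real.
\begin{enumerate}
\item[(i)] $\Xi_{1,q}\subset[\Sigma_{1,q},\infty[$.
\item[(ii)] The Riesz projection of an eigenvalue of $H_{1,q}$ outside of $\Xi_{1,q}$ has its range in $\cX_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Now $V_e^\eps=\pi^{-\frac12}Q_{e,\eps}$. By \eqref{SQS} and Lemma \ref{lem_phi}(ii), a diagram has a norm limit when all $s_j\to0$. We denote it by \eqref{diag} with $s_j=0$. Since $\|S_tQ_{e,\eps}\|\leq t^{-\frac12}$, this limit can be taken under the integrals over the $t_j$ below.

Let $Y=\R e$. The matrix $B:=\Phi_{e,0}(C)$ satisfies $Be=0$. Hence $(B+t_1P_Y)[e]=t_1$ and $\Phi_{e,0}(B+t_1P_Y)=B$. This means that
\[
S_{t_0}Q_{e,0}S_{t_1}Q_{e,0}S_{t_2}=t_1^{-\frac12}S_{t_0}Q_{e,0}S_{t_2}.
\]
We have $J^bM(z)J^a=\int_0^\infty\e^{t_1z}S_{t_1}\dd t_1$ and $\int_0^\infty(\pi t_1)^{-\frac12}\e^{t_1z}\dd t_1=(-z)^{-\frac12}$. Therefore
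\[
K_e(z)^2=q_e(-z)^{-\frac12}K_e(z),
\]
first for $\Re z<0$ and then for all $z\notin[0,\infty[$. So $1+K_e(z)$ is invertible unless $q_e<0$ and $z=-q_e^2$. Together with \eqref{equiv} and the equality in \eqref{thr}, this proves (i).

Let now $Y=\R^2$. We claim that a connected diagram with all $s_j=0$ has its range in $\cX_0$. The kernel representing it is given by \eqref{chain} without the second sum, where $y_1,\dots,y_l$ are restricted by $e_j\cdot y_j=0$. The integrand is proportional to the density of a non-degenerate Gaussian vector $(y_0,\dots,y_{l+1})$. So the diagram is a multiple of $\Pi(L)$, where $2L$ is the covariance of $(y_0,y_{l+1})$.

The increment $y_{l+1}-y_l$ is independent of $y_0$, and $e_l\cdot y_l=0$. Hence $L_2e_l=0$, and we can write $L_2=\xi\eta^\T$ with $\xi,\eta\in\R^2$. Put $\gamma(C):=(C+L_1)^{-1}[\xi]$. By \eqref{full} and \eqref{taylor}, the range of $\Pi(L)$ lies in the closed span of the functions $k_{L_1}\gamma^j$, $j\geq0$. Up to non-zero factors, these are the Taylor coefficients at $s=0$ of
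\[
k_{L_1+s\xi\xi^\T}=k_{L_1}(1+s\gamma)^{-\frac12}.
\]
They belong to $\cX_0$, and the claim is proved.

Consider $R_{1,q}(z)-J^bU(z)M(z)J^a$. For large negative $z$, by \eqref{res} and \eqref{conn}, it is a convergent sum of integrals of such diagrams. So its range lies in $\cX_0$. By analytic continuation this remains true on $\C\setminus\Xi_{1,q}$, and it is true for the residues. Since $U$ and $M$ are holomorphic there, these are the residues of the resolvent. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
We omit the indices $D,q$. For $D=1$ the inclusion $\Xi\subset[\Sigma,\infty[$ is Lemma \ref{lem_one}(i). For $D>n-1$ we show by induction on $\dim Y$ that $\sigma(H^Y)\subset[\Sigma,\infty[$ for $Y\neq\R^n$. This is clear for $Y=\{0\}$. If it holds for the smaller subspaces, then $R^Y$ is meromorphic outside of $[\Sigma,\infty[$. By analytic continuation its Laurent coefficients belong to $\fA^Y$. The right-hand side of \eqref{green} is holomorphic outside of $[\Sigma,\infty[$, so the coefficients of the principal parts vanish on $\cX_0$. By Lemma \ref{lem_dense} they are zero. This completes the induction, and gives $\Xi\subset[\Sigma,\infty[$.

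In both cases, \eqref{green} now shows that the matrix elements of $(h-z)^{-1}$ between Gaussians are meromorphic outside of $[\Sigma,\infty[$, with poles among the eigenvalues of $H$. By Stone's formula, $h$ has no other spectrum there.

Let $E\notin[\Sigma,\infty[$ be an eigenvalue of $H$, let $P$ be its Riesz projection, and let $p$ be the spectral projection of $h$ onto $\{E\}$. Taking residues in \eqref{green} we get
\begin{equation}\label{proj}
(Pk_{C'})(C)=\langle g_C|p\,g_{C'}\rangle,\qquad C,C'\in\cP.
\end{equation}
Since $\cG$ is dense, this gives $\dim P\cX_0=\operatorname{rank}p$. But $P\cX_0=P\cX$, by Lemma \ref{lem_dense} or by Lemma \ref{lem_one}(ii). So $P$ and $p$ have the same rank.
\end{proof}

\subsection{The ground state energy and its pole}

\begin{theorem}\label{thm_ground}
Let $q$ be real and let $E(D):=\inf\sigma(h_{D,q})$. Suppose that $D_0$ satisfies \eqref{hyp} and that $E(D_0)<\Sigma_{D_0,q}$. Then there is a holomorphic function on a disc around $D_0$ which coincides with $E(D)$ at all admissible points of this disc.
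\end{theorem}

\begin{proof}
By Theorem \ref{thm_comp} and the simplicity of the ground state, there is $\eta>0$ such that the spectrum of $H_{D_0,q}$ in the half-plane $\Re z\leq E(D_0)+\eta$ consists of the simple eigenvalue $E(D_0)$. By Theorem \ref{thm_family}, for $D$ near $D_0$ the spectrum in this half-plane stays in a fixed compact set. Hence it consists of one simple eigenvalue $\tilde E(D)$, which is holomorphic together with its Riesz projection $P_D$.

By \eqref{proj} we can choose $C,C'$ such that $(P_Dk_{C'})(C)\neq0$ at $D=D_0$, and therefore for $D$ near $D_0$. Let such a $D$ be admissible. By \eqref{green}, the matrix elements of the resolvent of $h_{D,q}$ between Gaussians have no singularity in the half-plane other than $\tilde E(D)$, and one of them does have a pole there. Thus $\tilde E(D)=\inf\sigma(h_{D,q})$.
\end{proof}

\begin{corollary}\label{cor_atom}
Let $\cE_Z(D)$, $D>1$, be the ground state energy of the atom \eqref{atom}.
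\begin{enumerate}
\item[(i)] If $Z\geq1$, then $\cE_Z$ extends meromorphically to a disc around $D=1$, and it has a pole of order exactly two at $D=1$. The coefficient $a_{-2}$ in \eqref{laurent} is twice the ground state energy of \eqref{delta}.
\item[(ii)] If $Z\geq2$, then $(D-1)^2\cE_Z(D)$ extends holomorphically to a complex neighborhood of $[1,\infty[$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the data \eqref{data}. By \eqref{scale}, \eqref{thr} and Theorem \ref{thm_ground}, we only have to check that $E(D)<-Z^2$ at the points in question. Take the trial function $\psi=\e^{-k(r_1+r_2)}$ with $k>0$, where $r_i=\sqrt{G_{ii}}$. It is a superposition of Gaussians which converges in the form norm. After normalization its kinetic energy is $2k^2$. By the equality in \eqref{uncert}, the attraction contributes $-4Zk$.

For $D=1$ the repulsion contributes $k$. With $k=Z-\frac14$ we get
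\[
E(1)\leq-2\big(Z-\tfrac14\big)^2<-Z^2,\qquad Z\geq1.
\]
In particular $a_{-2}=2E(1)\neq0$, and (i) is proved.

For any $D\geq1$, the inequality in \eqref{uncert} shows that the repulsion contributes at most $2k$. With $k=Z-\frac12$ we get $E(D)\leq-2(Z-\frac12)^2$, which is less than $-Z^2$ for $Z\geq2$. This proves (ii).
\end{proof}

\begin{remark}
A finite nuclear mass adds to \eqref{delta}, in suitable units, a multiple of $\partial_1\partial_2$. This term has zero expectation in the trial state and does not change the threshold. So the double pole is present for every mass of the third particle. This includes the negative positronium ion, for which it is used in \cite{BlC}.
\end{remark}

\subsection{Open questions}

For four or more particles our result at $D=1$ is weaker than for three. The operators are holomorphic there, but for the eigenvalues Corollary \ref{cor_puiseux} gives only Puiseux series, and only away from the exceptional values. We do not know whether branch points really occur for some atom. We also do not know whether the family can be continued across $\Re D=0$, where the exponents in Lemma \ref{lem_est} become critical. Finally, we have not treated states of non-zero angular momentum, nor molecules with several fixed nuclei.

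\end{document}
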